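\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newenvironment{para}[1]
 {\par\medskip\refstepcounter{lemma}\noindent\textbf{\thelemma\ #1.}\ \ignorespaces}
 {\par\medskip}

\newcommand{\TT}{\mathcal T}
\renewcommand{\SS}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cnt}{\operatorname{count}}
\newcommand{\mir}{\operatorname{mirror}}
\newcommand{\cop}{\operatorname{copy}}

\title{Iterated yields and counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Repeated substitution of trees into the nodes of trees, without copying or
erasing, defines a hierarchy of languages. It begins with the regular, the
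context-free and the well-nested multiple context-free languages, and Kanazawa
proposed the study of its further levels. We prove that the hierarchy is
strict at every level. More precisely, once a non-regular language has been
closed under bracketed insertion, appending a length counter raises its level
by exactly one, and copying pairs of words raises it by exactly two. The
separating languages lie in Weir's control hierarchy, whose level $k+1$ is
therefore not contained in level $k$ of the hierarchy of yields. It also
follows that the level of a language is not computable.
\end{abstract}

\section*{Introduction}

A context-free language is the set of yields of a regular set of trees. A tree
can in turn be regarded as the yield of a tree of higher dimension, whose nodes
prescribe substitutions of trees into nodes of trees. Such multidimensional
trees were studied by Baldwin and Strawn~\cite{BS} and by Rogers~\cite{Rogers}.
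Rogers showed that their recognisable sets yield the classes
$\CC_1\subset\CC_2\subset\cdots$ of Weir's control hierarchy~\cite{Weir}, which
start with the context-free and the tree-adjoining languages.

In Rogers' yield, everything below a replaced node is reattached at one
distinguished leaf. Kanazawa~\cite{Kanazawa} allowed several points of
attachment. Three-dimensional trees then describe the simple context-free tree
grammars, and their words form the well-nested multiple context-free languages.
At the end of his paper he proposes to study the hierarchy obtained by iterating
this more liberal yield. We formalise it as a sequence of classes
\[
\SS_0\subseteq\SS_1\subseteq\SS_2\subseteq\SS_3\subseteq\cdots,
\]
where $\SS_k$ is obtained from the regular tree languages by $k$ rounds of
substitution. It is the linear, non-deleting case of the construction of the IO
hierarchy by Engelfriet and Schmidt~\cite{ES} and Damm~\cite{Damm}.

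The first question about this hierarchy is whether it is infinite. The classes
$\SS_0$, $\SS_1$, $\SS_2$ are the regular, the context-free and the well-nested
multiple context-free languages. Kanazawa and Salvati~\cite{KS} proved that
$\{w\#w\mid w\in L\}$ is well-nested only if $L$ is an EDT0L language of finite
index. Applied to a Dyck language, this gives $\SS_2\neq\SS_3$. Yuyama's recent
theorem~\cite{Yuyama}, that the word problem of $\mathbb Z^3$ is not
well-nested, is also a lower bound against $\SS_2$. To our knowledge, no
separation was known beyond $\SS_2\neq\SS_3$.

The methods that separate the neighbouring hierarchies do not apply. The growth
arguments of Damm and the bridge theorems of Engelfriet and Maneth~\cite{EM}
produce witnesses by unbounded copying, whereas all languages in $\SS_k$ are
multiple context-free, and so semilinear. The pumping lemmas of Palis and
Shende~\cite{PS} separate Weir's classes by the languages
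$\{a_1^n\cdots a_m^n\mid n\geq0\}$, and these all lie in $\SS_2$. There was even
a reason to expect a collapse. A sequence of substitutions is a layered linear
$\lambda$-term, and for arbitrary linear $\lambda$-terms the corresponding
hierarchy does collapse: by results of Salvati~\cite{Salvati} and of de Groote
and Pogodalla~\cite{dGP}, a lexicon of order four suffices for every string
language of a second-order abstract categorial grammar.

We show that the layered hierarchy does not collapse. Write $\hgt(L)$ for the
least $k$ with $L\in\SS_k$, and $N(L)$ for the closure of $L$ under bracketed
insertion into itself (\ref{nested}). The main result,
Theorem~\ref{main}, says that for every non-regular language $L$,
\begin{align*}
\hgt\{\,w\,\#\,b^{|w|}\mid w\in N(L)\,\}&=\hgt(L)+1,\\
\hgt\{\,u\#v\#u\#v\mid u,v\in N(L)\,\}&=\hgt(L)+2.
\end{align*}
Iterating the first formula gives a language of each height. These languages
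belong to Weir's hierarchy, so
\[
\CC_k\subseteq\SS_k,\qquad \CC_{k+1}\not\subseteq\SS_k .
\]
Thus no number of additional points of attachment makes up for one dimension.
Moreover, strictness does not depend on the conventions chosen for the higher
yields, as long as the resulting classes lie between $\CC_k$ and $\SS_k$.

The proof follows a word and its counter through the successive trees of a
derivation. In the word itself, one edge separates the two. In the topmost
tree, which ranges over a regular set, no edge can cut off much of the word
without cutting off part of the counter. At the level where such cuts stop
being possible, the word must be laid out along a single path, and reading this
path gives a shorter derivation of $L$. Two ingredients have classical
antecedents. Inserting a fixed obstructing word between the letters of another
is the device of Greibach's syntactic lemma~\cite{Gchains}. Forcing one-way
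behaviour from a bound on crossings is familiar from the work of
Greibach~\cite{Gvisit} and Engelfriet~\cite{Engelfriet} on two-way transducers.
Here these are combined in one extremal argument that applies at every level of
a derivation.

\medskip

Section~\ref{S:towers} defines the hierarchy and describes the geometry of a
derivation. Section~\ref{S:closure} establishes the closure properties we need.
The lower bound is proved in Section~\ref{S:isolation} and applied to counting
and copying in Section~\ref{S:main}. Section~\ref{S:comparison} makes the
comparison with Weir's hierarchy.

\section{Towers}\label{S:towers}

\subsection*{The definition}

\begin{para}{Trees and words}
A \emph{tree} is a finite term over a finite ranked alphabet. The \emph{edge} of
a node $v$ joins it to its parent, and the root has a dangling edge. The two
\emph{sides} of the edge of $v$ are the subtree at $v$ and its complement.

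A word $a_1\cdots a_n$ is identified with the monadic tree
$a_1(\cdots a_n(e)\cdots)$, where $e$ is an end marker. Its \emph{positions} are
the nodes other than $e$. The \emph{yield} of a tree is the word formed by its
leaves from left to right, a special leaf $\varepsilon$ being read as the empty
word.

We use the standard closure properties of regular tree languages~\cite{GS}, and
the theorem that a tree language is regular if and only if it is definable in
monadic second-order logic (MSO)~\cite{TW}.
\end{para}

\begin{para}{Substitutions}
A \emph{pattern} of type $(r_1,\dots,r_m;r)$ over $\Sigma$ is a tree built from
symbols of $\Sigma$, \emph{variables} $X_1,\dots,X_m$ of arities
$r_1,\dots,r_m$, and \emph{parameters} $x_1,\dots,x_r$ of arity zero, in which
each variable and each parameter occurs exactly once.

A \emph{substitution} $h$ from $\Delta$ to $\Sigma$ assigns to each
$\delta\in\Delta$ of arity $m$ a pattern $h_\delta$ of some type
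$(r_1,\dots,r_m;r)$. We call $r$ the \emph{rank} of $\delta$, and of any tree
with root $\delta$. A tree over $\Delta$ is \emph{well-sorted} if the $i$th child
of each such $\delta$ has rank $r_i$.

The \emph{value} $h(s)$ of a well-sorted tree $s=\delta(s_1,\dots,s_m)$ is
obtained from $h_\delta$ by replacing each node $X_i$ with $h(s_i)$, the $j$th
child of $X_i$ being attached in place of the parameter $x_j$ of $h(s_i)$. If $s$
has rank zero, its value is a tree over $\Sigma$. For a tree language $T$, put
\[
h(T)=\{h(s)\mid s\in T \text{ is well-sorted of rank zero}\}.
\]
\end{para}

\begin{para}{Example}
Take unary symbols $\sigma,\alpha$ and a leaf $\omega$, with
\[
h_\sigma=X_1(e),\qquad h_\alpha=a(X_1(b(x_1))),\qquad h_\omega=x_1 .
\]
The value of $\sigma(\alpha^n(\omega))$ is the word $a^nb^n$. Each $\alpha$
contributes one $a$ and one $b$.
\end{para}

\begin{para}{The hierarchy}
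Let $\TT_0$ be the class of regular tree languages, and let $\TT_{k+1}$ consist
of the languages $h(T)$ with $T\in\TT_k$. The substitution
$\delta\mapsto\delta(X_1,\dots,X_m)$ shows that $\TT_k\subseteq\TT_{k+1}$. Let
$\SS_k$ be the class of word languages in $\TT_k$. The \emph{height} $\hgt(L)$ is
the least $k$ with $L\in\SS_k$, or $\infty$ if there is none.

Thus $M\in\SS_k$ means that $M=h_1(\cdots h_k(T)\cdots)$ for a regular $T$ and
substitutions $h_1,\dots,h_k$. We call these data a \emph{tower} of height $k$
for $M$. A \emph{derivation} in the tower is a sequence
\[
t_k\longmapsto t_{k-1}\longmapsto\cdots\longmapsto t_0,
\qquad t_k\in T,\quad t_{j-1}=h_j(t_j),
\]
in which $t_k,\dots,t_1$ are well-sorted of rank zero. The tree $t_j$ is
\emph{level} $j$ of the derivation, and $t_0$ is a word of $M$. We write $D_j$
for the set of trees occurring at level $j$ of derivations.
\end{para}

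\subsection*{The geometry of a derivation}

\begin{para}{Origins}\label{origins}
Every node of $h(s)$ is a copy of a $\Sigma$-labelled node in the pattern of
exactly one node of $s$, its \emph{origin}. Two facts follow from the definition
by induction on $s$.
\begin{itemize}
\item[(O1)] The nodes with origin $v$ correspond bijectively, with their labels,
to the $\Sigma$-labelled nodes in the pattern of $v$.
\item[(O2)] The nodes with origin in a subtree $s'$ of rank $r$ form a copy of
$h(s')$ with its parameters removed. This set is empty or connected, and at most
$r+1$ edges join it to the rest of $h(s)$.
\end{itemize}
One may draw a circle around each set in (O2). The circles are nested according
to $s$, and each cuts out a connected part of $h(s)$. This is the picture of a
constellation in the sense of Kock, Joyal, Batanin and Mascari~\cite{KJBM}, with
connectedness as their kernel rule. A derivation is then a sequence of such
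pictures, like their zoom complexes.

Composing origins, each position of $t_0$ has an origin at every level. We say
that an edge of $t_j$ \emph{separates} two positions if their origins lie on
different sides of it.
\end{para}

\begin{lemma}\label{beta}
For every tower there is a constant $\beta$ such that the following holds for
each node $v$, at each level of each derivation.
\begin{itemize}
\item[(i)] The node $v$ has at most $\beta$ children and is the origin of at most
$\beta$ positions. Its edge separates at most $\beta$ pairs of adjacent
positions.
\item[(ii)] Let $y$ be a nonempty word and $m=\beta^2+\beta+1$. If an occurrence
of $y^m$ in $t_0$ originates in the subtree at $v$, then one of the $m$ copies of
$y$ originates in the subtree at a single child of $v$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the first bound is clear and the second follows from (O1). For the
third, define the boundary of a set of nodes to be the set of edges joining it to
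its complement. A set with $b$ boundary edges is the symmetric difference of at
most $b+1$ subtrees: those below its boundary edges, and possibly the whole tree.
Taking preimages under the origin map commutes with symmetric differences. The
boundary of a symmetric difference is contained in the union of the boundaries.
By (O2), the preimage therefore has at most $(b+1)(r+1)$ boundary edges, where
$r$ is the largest rank. Start with the subtree at $v$ and apply this at most $k$
times.

For (ii), at most $\beta$ of the copies contain a position with origin $v$, and
at most $\beta^2$ contain an adjacent pair separated by the edge of a child of
$v$. Any other copy has the required property.
\end{proof}

\section{Closure properties}\label{S:closure}

The constructions in this section are of a standard kind. We give them because
the lower bound requires that they do not increase the height.

\begin{lemma}\label{inverse}
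Let $h$ be a substitution and $K$ a regular tree language. The well-sorted trees
$s$ of rank zero with $h(s)\in K$ form a regular language.
\end{lemma}

\begin{proof}
Take a deterministic bottom-up automaton for $K$ with state set $Q$. The value of
a tree of rank $r$ induces a function $Q^r\to Q$. For $\delta(s_1,\dots,s_m)$,
this function is determined by $\delta$ and the functions for $s_1,\dots,s_m$.
There are finitely many such functions, and well-sortedness is a local condition.
\end{proof}

\begin{para}{Reading the word from a higher level}\label{mso}
By (O1), a position of $t_0$ is specified by its origin in $t_j$ and an index
from a fixed finite set. A marking of the positions by finitely many marks is
therefore the same as a marking of $t_j$, and the evaluation of marked trees is
again a composite of substitutions. By Lemma~\ref{inverse}, regular properties of
the marked word are regular properties of the marked tree. Consequently an MSO
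formula on $t_j$ may quantify over positions and sets of positions of $t_0$, and
refer to their letters, their order and their origins.
\end{para}

\begin{para}{Operations on tree languages}
A \emph{relabelling} replaces each label, independently at each node, by a symbol
of the same arity chosen from a prescribed finite set. A \emph{linear
homomorphism} $g$ replaces each symbol of arity $m$ by a tree in which
placeholders $y_1,\dots,y_m$ for its children occur at most once each. It may thus
erase subtrees. For a leaf symbol $o$, the \emph{iteration} $T^o$ is the least
set containing every tree obtained from a tree of $T$ by replacing each leaf $o$
with a tree of $T^o$.
\end{para}

\begin{prop}\label{closure}
Each $\TT_k$ is closed under union, intersection with regular languages,
relabellings, linear homomorphisms and iteration.
\end{prop}

\begin{proof}
For $k=0$ this is classical. Assume it for $k$, and consider $h(T)$ with
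$T\in\TT_k$. We may suppose that all trees of $T$ are well-sorted of rank zero.

For union, take disjoint input alphabets. For intersection, use
Lemma~\ref{inverse}. For a relabelling, introduce one copy of $\delta$ for each
relabelling of $h_\delta$, and relabel $T$ by these copies.

Let $g$ be a linear homomorphism, extended to fix parameters. For a well-sorted
tree $s$, let $J(s)$ be the set of parameters that survive in $g(h(s))$. Suppose
$s=\delta(s_1,\dots,s_m)$, and put $J_i=J(s_i)$. Apply $g$ to $h_\delta$, letting
it retain exactly those children of $X_i$ that are indexed by $J_i$. The result
depends only on $\delta'=(\delta,J_1,\dots,J_m)$. It contains some of the
variables, and exactly the parameters in $J(s)$, each once. After renumbering it
is a pattern $h'_{\delta'}$. In particular, $J(s)$ is computed by a finite
bottom-up automaton.

Let $s'$ be obtained from $s$ by relabelling every node with its $\delta'$ and
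erasing the children whose variables have disappeared. Induction on $s$ gives
$h'(s')=g(h(s))$, up to the renumbering of parameters. The set of these $s'$, for
$s\in T$, is obtained from $T$ by a relabelling, a regular intersection and a
linear homomorphism. It therefore lies in $\TT_k$.

For iteration, replace each occurrence of $o$ in $h_\delta$ by a new variable of
arity zero, and give $\delta$ one extra child for each new variable. This defines
a substitution $h'$. Let $T'$ be obtained from $T$ by filling the extra children
with a new leaf $o'$, which is a linear homomorphism. Then
$h(T)^o=h'\bigl((T')^{o'}\bigr)$.
\end{proof}

The first four operations allow us to add a new root to all trees of a language,
or to apply a sequential finite-state transducer to a word language. Together
with Lemma~\ref{inverse}, they also show that in a tower of height $k$,
\begin{equation}\label{Dj}
D_j\in\TT_{k-j}\qquad(0\leq j\leq k).
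\end{equation}

\begin{lemma}\label{yield}
The languages in $\SS_{k+1}$ are exactly the yields of the languages in $\TT_k$.
\end{lemma}

\begin{proof}
Given $T\in\TT_k$, add a new root with pattern $X_1(e)$. Give a symbol of arity
$m\geq1$ the pattern $X_1(\cdots X_m(x_1)\cdots)$, a letter leaf $a$ the pattern
$a(x_1)$, and $\varepsilon$ the pattern $x_1$. The value of each tree is its
yield.

Conversely, suppose that $h(T)$ is a word language. Substitution erases nothing,
and a word has only one leaf. Hence every symbol used in a derivation has rank at
most one, and its pattern is a monadic tree. Read this pattern as a sequence of
letters and variables, ignoring $e$ and $x_1$. Map the symbol to a node whose
children are these letters and the corresponding placeholders, in the same order,
or to $\varepsilon$ if the sequence is empty. This linear homomorphism sends $s$
to a tree with yield $h(s)$.
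\end{proof}

\begin{cor}\label{words}
Each $\SS_k$ is closed under union, concatenation and reversal.
\end{cor}

\begin{proof}
The case $k=0$ is clear. Otherwise use Lemma~\ref{yield} and
Proposition~\ref{closure}. Reversing the children of every node is a linear
homomorphism. For the concatenation of the yields of $T_1$ and $T_2$, take new
symbols $f,g,o$, iterate $\{f(t,o)\mid t\in T_1\}\cup\{g(t)\mid t\in T_2\}$ at
$o$, and keep the trees with exactly one $f$.
\end{proof}

\section{Isolation}\label{S:isolation}

\begin{para}{Bracketed insertion}\label{nested}
Let $L\subseteq A^*$ be nonempty, and let $\langle$ and $\rangle$ be new letters.
Define $N=N(L)$ to be the least language containing
\[
\langle\,u_0\,a_1\,u_1\cdots a_n\,u_n\,\rangle
\]
whenever $a_1\cdots a_n\in L$, with $a_i\in A$, and $u_0,\dots,u_n\in N^*$. For
$z\in N$ and $u=a_1\cdots a_n\in A^*$, put
\[
u[z]=\langle\,z\,a_1\,z\cdots a_n\,z\,\rangle .
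\]
We refer to these $a_i$ and these copies of $z$ as \emph{displayed}. We need two
properties.
\begin{itemize}
\item[(N1)] Every word of $N^*$ is a factor of a word of $N$.
\item[(N2)] If $u\in L$, then $u[z]\in N$. If $u[z]$ is a factor of a word of $N$,
then $u\in L$.
\end{itemize}
For the last assertion, note that in a word of $N$ the letters lying directly
inside a matching pair of brackets spell a word of $L$. The outer brackets of
$u[z]$ match, and the letters directly inside them spell $u$.
\end{para}

\begin{para}{Colourings}
Let $M$ be a word language with a tower of height $k$. Call the letters of
$A\cup\{\langle,\rangle\}$ \emph{red}, and declare some of the other letters
\emph{blue}. We say that $M$ is \emph{balanced} if each of its words has equally
many red and blue letters. We say that $M$ is \emph{sound} if each entirely red
factor of a word of $M$ is a factor of a word of $N$.

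Consider a derivation and an occurrence of $y\in N$ as a factor of $t_0$. An edge
of $t_j$ \emph{isolates} the occurrence if one of its sides contains the origins
of all positions of the occurrence, and the origin of no blue position. We say
that \emph{level $j$ isolates} if every $y\in N$ has, in some derivation, an
occurrence isolated by an edge of $t_j$.
\end{para}

\begin{theorem}\label{isolation}
Suppose that $M$ is balanced and sound, and that level $j$ of a tower of height
$k$ for $M$ isolates. Then $j<k$ and $L\in\SS_{k-j-1}$.
\end{theorem}

The theorem follows from the next two lemmas, applied to the highest level that
isolates.

\begin{lemma}\label{top}
If $M$ is balanced, then level $k$ does not isolate.
\end{lemma}

\begin{proof}
Define the weight of a node of $t_k$ to be the number of red positions
originating there, minus the number of blue ones. By (O1), this depends only on
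its label. Every tree in $D_k$ has total weight zero.

By \eqref{Dj}, the set $D_k$ has a deterministic bottom-up automaton. Two
subtrees of trees in $D_k$ that reach the same state can be exchanged without
leaving $D_k$, so they have equal weight. Hence the weights of subtrees are
bounded, and so are the weights of their complements. But a side isolating an
occurrence of $y$ has weight at least $|y|$, and $N$ contains arbitrarily long
words.
\end{proof}

\begin{lemma}\label{step}
Suppose that $M$ is sound, that $j<k$, and that level $j$ isolates while level
$j+1$ does not. Then $L\in\SS_{k-j-1}$.
\end{lemma}

\begin{proof}
A \emph{configuration} for $y\in N$ consists of a derivation, an occurrence $I$
of $y$ in $t_0$, and a node $v$ of $t_j$ whose edge isolates $I$. By hypothesis,
every $y\in N$ has a configuration. If $I$ contains an occurrence $I'$ of
$y'\in N$, then the same derivation and node, together with $I'$, form a
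configuration for $y'$.

A configuration determines the path $\pi=(v_0,\dots,v_\ell)$ in $t_{j+1}$ from
the root to the origin of $v$. The \emph{depth} $d(p)$ of a position $p$ is the
largest $i$ such that $p$ originates in the subtree at $v_i$. For
$1\leq i\leq\ell$, a \emph{crossing at $i$} is a pair of adjacent positions, one
of depth less than $i$ and the other of depth at least $i$. In other words, it is
an adjacent pair separated by the edge of $v_i$.

The \emph{width} of the configuration is the maximum, over $i$, of the number of
crossings at $i$ inside $I$, and is zero if $\ell=0$. By Lemma~\ref{beta}, it is
at most $\beta$. Let $c(y)$ be the least width of a configuration for $y$. Put
\[
c=\max_{y\in N}c(y),
\]
and fix $z\in N$ with $c(z)=c$.

\medskip\noindent\emph{Step 1: we have $c\geq1$.}
Suppose $c=0$, and let $y\in N$. By (N1), some word of $N$ contains $y^m$, where
$m=\beta^2+\beta+1$. Choose a configuration of width zero for that word. All
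positions of its occurrence have the same depth $i$. By Lemma~\ref{beta}(ii), some
copy of $y$ originates in the subtree $s$ at a single child of $v_i$. This child
is not on $\pi$, since the depth is $i$. In particular, $s$ does not contain the
origin of $v$.

By (O2), the nodes of $t_j$ with origin in $s$ form a connected set. This set
avoids $v$, so it lies on one side of the edge of $v$. It contains the level-$j$
origins of our copy of $y$, so it lies on the side from which no blue position
originates. Therefore no blue position originates in $s$, and the edge of the
root of $s$ isolates the copy of $y$. As $y$ was arbitrary, level $j+1$ isolates,
contrary to hypothesis.

\medskip\noindent\emph{Step 2: for every $u\in L$, there are a derivation, a path
from the root of $t_{j+1}$, and an occurrence of $u[z]$ whose displayed letters
have strictly monotone depths along that path.}
By (N1) and (N2), some $y\in N$ contains $u[z]\,u[z]\,u[z]$. Choose a
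configuration for $y$ of width at most $c$, with occurrence $I$.

Each displayed copy $Z$ of $z$ in these three factors gives a configuration for
$z$, whose width is at least $c$. So there is an index $i(Z)$ with at least $c$
crossings inside $Z$. Since $I$ has at most $c$ crossings at that index,
\begin{equation}\label{all}
\text{all crossings at $i(Z)$ inside $I$ lie inside $Z$.}
\end{equation}
The copies are disjoint and $c\geq1$, so the indices $i(Z)$ are distinct. Let
$Z^-$ and $Z^+$ be the copies with least and greatest index.

Let $Z$ be any other displayed copy. By \eqref{all}, the positions of $I$ before
$Z$ either all have depth less than $i(Z)$, or all have depth at least $i(Z)$.
The same holds for the positions of $I$ after $Z$. Now $Z^-$ contains a position
of depth less than $i(Z^-)<i(Z)$, and $Z^+$ contains a position of depth at least
$i(Z^+)>i(Z)$. Both kinds of position thus occur in $I$ outside $Z$. Hence the
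part before $Z$ is of one kind and the part after $Z$ is of the other.

Which part is the deeper does not depend on $Z$. Indeed, the first and last
positions of $I$ lie respectively before and after every displayed copy, so the
answer is determined by comparing their depths.

One of the three factors $u[z]$ contains neither $Z^-$ nor $Z^+$. In that factor,
any two consecutive displayed letters have such a copy $Z$ between them. Their
depths therefore increase strictly throughout, or decrease strictly throughout.

\medskip\noindent\emph{Step 3: reading the path.}
Let $K_+$ be the set of $u\in A^*$ for which there exist a derivation, a path
from the root of $t_{j+1}$, and an occurrence of $u[z]$ whose displayed letters
have strictly increasing depths along that path. Here we allow any path, and
impose no condition of isolation. Define $K_-$ in the same way with decreasing
depths. Step~2 gives $L\subseteq K_+\cup K_-$. Soundness and (N2) give the reverse
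inclusion.

Given such data for $K_+$, mark each node $v_i$ of the path with the direction in
which the path continues, or with the information that it ends. Mark it also with
the displayed letter of depth $i$, if there is one. The existence of data
producing a given marking is an MSO property of the marked tree, by \ref{mso}.
Indeed, $z$ is fixed, so being an occurrence of some $u[z]$ with specified
displayed letters is a regular condition on the word. Depths are compared by
comparing the lowest ancestors of the origins on the path.

The marked trees are thus obtained from $D_{j+1}$ by a relabelling and a regular
intersection. A linear homomorphism erases everything off the path, writes out
the letters marked on it, and ends with $e$. Its image is $K_+$. By \eqref{Dj} and
Proposition~\ref{closure}, we get $K_+\in\SS_{k-j-1}$.

The same construction with decreasing depths produces the reversal of $K_-$.
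Corollary~\ref{words} now gives $L=K_+\cup K_-\in\SS_{k-j-1}$.
\end{proof}

\section{Counting and copying}\label{S:main}

\begin{para}{Three constructions}
For a nonempty language $L$ and new letters $\#$ and $b$, put
\begin{align*}
\cnt(L)&=\{\,w\,\#\,b^{|w|}\mid w\in N(L)\,\},\\
\mir(L)&=\{\,w\,\#\,w^{\mathrm{rev}}\mid w\in N(L)\,\},\\
\cop(L)&=\{\,u\#v\#u\#v\mid u,v\in N(L)\,\}.
\end{align*}
When a construction is repeated, all the added letters are chosen afresh.
\end{para}

\begin{lemma}\label{upper}
If $L\in\SS_k$ with $k\geq1$, then $N(L)\in\SS_k$, the languages $\cnt(L)$ and
$\mir(L)$ lie in $\SS_{k+1}$, and $\cop(L)\in\SS_{k+2}$.
\end{lemma}

\begin{proof}
Write $L$ as the yield of $T\in\TT_{k-1}$, and take new symbols $f,g,o$. For
$t\in T$, let $t'$ be obtained by replacing every letter leaf $a$ with $f(a,o)$.
Iterate
\[
\{\,g(\,\langle\,,\,o\,,\,t'\,,\,\rangle\,)\mid t\in T\,\}
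\cup\{\varepsilon,\ f(o,o)\}
\]
at $o$. The resulting trees with root $g$ have yield $N(L)$. Hence
$N(L)\in\SS_k$.

Next regard $N(L)$ as a language of monadic trees in $\TT_k$, and let $p$ be a
ternary symbol. The linear homomorphism $a\mapsto p(a,y_1,b)$, $e\mapsto\#$
produces a language with yield $\cnt(L)$. Using $p(a,y_1,a)$ instead gives
$\mir(L)$. Apply Lemma~\ref{yield}.

Finally, $R=N(L)\#N(L)$ lies in $\SS_k$ by Corollary~\ref{words}. Add a new root
to its words, with pattern $X_1(\varepsilon,\varepsilon)$. Give each letter $a$ the
pattern $X_1(f(x_1,a),f(x_2,a))$, and give $e$ the pattern $p(x_1,\#,x_2)$. The
value of $w\in R$ is then a tree with yield $w\#w$. These trees form a language in
$\TT_{k+1}$, so $\cop(L)\in\SS_{k+2}$.
\end{proof}

\begin{theorem}\label{main}
For every non-regular language $L$,
\[
\hgt\cnt(L)=\hgt\mir(L)=\hgt(L)+1,\qquad \hgt\cop(L)=\hgt(L)+2 .
\]
\end{theorem}

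\begin{proof}
Lemma~\ref{upper} gives the upper bounds.

\medskip\noindent\emph{Counting.}
Take a tower of height $k$ for $\cnt(L)$, and colour $b$ blue. The language is
balanced and sound. Level $0$ isolates, by means of the edge of the node $\#$. By
Theorem~\ref{isolation}, we have $k\geq1$ and $L\in\SS_{k-1}$. A sequential
transducer maps $\mir(L)$ onto $\cnt(L)$, so the same bound holds for $\mir(L)$.

\medskip\noindent\emph{Copying.}
Suppose $\cop(L)\in\SS_k$. A sequential transducer maps it onto
\[
M=\{\,u\,\#\,\bar v\,\#\,b^{|u|}\,\#\,c^{|v|}\mid u,v\in N\,\},
\]
where $c$ is a new letter and $\bar v$ is written in a disjoint copy of the
alphabet of $N$. Fix a tower of height $k$ for $M$. There are two colourings for
which $M$ is balanced and sound. In the first, the letters of $N$ are red and $b$
is blue. In the second, their barred copies are red and $c$ is blue. Level $0$
isolates for the first colouring, so $k\geq1$. We claim that level $1$ isolates
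for at least one of the two.

Otherwise there are $y_1,y_2\in N$ such that no occurrence of $y_1$ is isolated at
level $1$ in the first colouring, and no occurrence of $\bar y_2$ is isolated at
level $1$ in the second. Put $u=y_1$, and choose $v\in N$ containing $y_2^m$, with
$m=\beta^2+\beta+1$. Consider a derivation of the corresponding word of $M$. By
(O2), the positions originating in any subtree of $t_1$ form an interval.

Let $p$ be the position of the second $\#$. Let $n$ be the lowest node of $t_1$
whose subtree has an interval $J$ containing both $p$ and a letter $c$. Then $J$
contains all the letters $b$. If $J$ is disjoint from $u$, the complement of this
subtree isolates $u=y_1$ in the first colouring, a contradiction.

So $J$ meets $u$, and hence contains $\bar v$. By Lemma~\ref{beta}(ii), some copy
of $\bar y_2$ originates in the subtree at a single child of $n$. The interval of
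that subtree contains no $c$, since it would then also contain $p$, against the
choice of $n$. This isolates $\bar y_2$ in the second colouring, again a
contradiction.

The claim follows. Theorem~\ref{isolation} with $j=1$ gives $k\geq2$ and
$L\in\SS_{k-2}$.
\end{proof}

\begin{cor}\label{strict}
Let $L_1=\{0^n1^n\mid n\geq0\}$ and $L_{k+1}=\cnt(L_k)$. Then $\hgt(L_k)=k$ for
all $k\geq1$. In particular,
\[
\SS_k\subsetneq\SS_{k+1}\quad\text{and}\quad\TT_k\subsetneq\TT_{k+1}
\qquad\text{for all }k\geq0 .
\]
\end{cor}

\begin{proof}
The language $L_1$ is context-free and not regular. Apply Theorem~\ref{main}
repeatedly.
\end{proof}

\begin{cor}
For each $k\geq0$, it is undecidable whether the language of a given tower of
height $k+1$ belongs to $\SS_k$.
\end{cor}

\begin{proof}
We use Greibach's reduction~\cite{Gundec}. Let $\Gamma$ be the alphabet of
$L_{k+1}$. Given a context-free language $K\subseteq B^*$ and a new letter $\$$,
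the constructions of Section~\ref{S:closure} effectively give a tower of height
$k+1$ for
\[
M=L_{k+1}\,\$\,B^*\ \cup\ \Gamma^*\,\$\,K .
\]
If $K=B^*$, then $M$ is regular. If $x\in B^*\setminus K$, then intersecting $M$
with $\Gamma^*\$x$ and erasing the suffix $\$x$ gives $L_{k+1}$, so
$M\notin\SS_k$. Universality of context-free languages is undecidable.
\end{proof}

\section{Comparison}\label{S:comparison}

\begin{para}{Weir's hierarchy}
A \emph{control grammar} $G$ is a context-free grammar with labelled productions,
each having one distinguished symbol on its right-hand side. We underline this
symbol. It is $\varepsilon$ if the right-hand side is empty. A \emph{spine} of a
derivation tree is a maximal downward path through distinguished children.

For a language $R$ over the labels, $L(G,R)$ consists of the yields of those
derivation trees in which the productions along every spine spell a word of $R$.
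Let $\CC_0$ be the class of regular languages, and let $\CC_{k+1}$ consist of the
languages $L(G,R)$ with $R\in\CC_k$. Then $\CC_1$ is the class of context-free
languages, and $\CC_1,\CC_2,\dots$ are the classes of Weir~\cite{Weir}.

A production can be exempted from control as follows. Append to it a
distinguished new nonterminal $E$, with sole production
$E\to\underline\varepsilon$, and add the resulting two-letter spine to $R$. We
call such a production \emph{free}. By induction on $k$, the class $\CC_k$ is
closed under $L\mapsto xLy\cup F$ for words $x,y$ and finite sets $F$: add a new
start symbol with free productions, which enlarges the control language by only a
finite set.
\end{para}

\begin{theorem}\label{weir}
For every $k\geq0$, we have $\CC_k\subseteq\SS_k$ and
$L_{k+1}\in\CC_{k+1}\setminus\SS_k$.
\end{theorem}

\begin{proof}
The inclusion is clear for $k=0$. Let $R\in\SS_k$, and let $G$ be a control
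grammar. Retain only the words of $R$ in which the last production, and no other,
has a terminal or $\varepsilon$ as its distinguished symbol. A linear homomorphism
turns each such word into a spine. It replaces a production by a node with that
label whose children are given by its right-hand side, putting a leaf $o$ for each
undistinguished nonterminal and the rest of the word for a distinguished one.
Iterate at $o$ and intersect with the regular set of derivation trees of $G$. The
result lies in $\TT_k$ and has yield $L(G,R)$. Hence $L(G,R)\in\SS_{k+1}$, and the
inclusion follows by induction.

Next we show by induction that both $L_k$ and $N(L_k)$ lie in $\CC_k$. For $k=1$
they are context-free. Suppose $W=N(L_k)\in\CC_k$. Take a production
$Y\to a\,\underline Y\,b$, labelled $a$, for each letter $a$ of $W$, and a
production $Y\to\underline\#$, labelled $\#$. With start symbol $Y$ and control
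language $W\#$, this grammar generates $L_{k+1}$.

For $N(L_{k+1})$, insert a new nonterminal $U$ after every terminal in these
productions. Add a start production $S\to\langle\,U\,\underline Y\,\rangle$ with a
new label $\sigma$, and free productions $U\to SU$ and $U\to\varepsilon$. The
control language is the union of $\sigma W\#$ and a finite set, so it lies in
$\CC_k$.

Finally, $L_{k+1}\notin\SS_k$ by Corollary~\ref{strict}.
\end{proof}

\begin{para}{Other conventions for the yield}
The higher yields can be set up in several ways. One may require parameters to
occur from left to right, bound the ranks, or encode patterns as parts of a
multidimensional tree. Theorem~\ref{weir} makes these choices immaterial for
strictness. Any sequence of classes $\mathcal K_k$ with
$\CC_k\subseteq\mathcal K_k\subseteq\SS_k$ is strictly increasing, since
$\mathcal K_k\subseteq\mathcal K_{k+1}$ whenever the sequence is cumulative, and
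$L_{k+1}$ belongs to $\mathcal K_{k+1}$ but not to $\mathcal K_k$. Rogers' yield
realises the lower end of this range, and unrestricted substitution without
copying realises the upper end.
\end{para}

\end{document}
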